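\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ke}{K\"ahler-Einstein }
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathbf O}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Curvature of the K\"ahler-Einstein metric]{The Curvature of the K\"ahler-Einstein Metric on the Moduli Space of Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to decide whether the \ke metric on the Teichm\"uller and moduli spaces of Riemann surfaces is nonpositively curved. We prove that it is not, as soon as the complex dimension is at least three: its holomorphic bisectional curvature and its Riemannian sectional curvature both change sign. The proof goes through a harmonic $(1,1)$-form on the boundary of the moduli space. We show that this form governs the curvature near the boundary, and that it is not semipositive.

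Let $\T_{g,n}$ and $\M_{g,n}$ be the Teichm\"uller space and the moduli space of surfaces of genus $g$ with $n$ punctures. The Weil-Petersson metric has negative sectional curvature by the work of Tromba \cite{tr} and Wolpert \cite{wol}, but it is incomplete. The question whether the moduli space has a complete metric of nonpositive curvature is discussed by Brock and Farb \cite{bf}, Farb \cite[Conjecture 4.4]{fa} and Wu \cite{wu}. The canonical metric to test is the \ke metric of Cheng-Yau \cite{cy} and Mok-Yau \cite{my}. It depends only on the complex structure, it is complete, and in dimension one it is the hyperbolic metric. Liu, Sun and Yau showed that it is comparable to the Poincar\'e metric near the boundary and has bounded geometry \cite{lsy1,lsy2}. The Einstein condition by itself is no obstacle, since Guenancia and Hamenst\"adt \cite{gh} have found negatively curved compact \ke manifolds which are not ball quotients. To our knowledge, the sign of the sectional or bisectional curvature of the \ke metric had not been determined on any Teichm\"uller space of dimension greater than one.

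The \ke metric on the complement of a divisor has been studied near infinity by several authors. Schumacher \cite{sch} proved that it is asymptotically a product when the divisor is smooth, and Rochon and Zhang \cite{rz} extended this to normal crossings. These results say that the bisectional curvature of a normal and a tangential direction tends to zero, and they leave its sign open. The higher order expansions of Rochon-Zhang \cite{rz} and Jiang-Shi \cite{js} require the divisor to be smooth. The boundary of the moduli space has crossings, and we will see that the crossings are what force positive curvature.

Our method is to differentiate the Monge-Amp\`ere equation along the Euler field of one boundary component. This gives a linear equation, for which we prove a gradient estimate that is uniform up to all the crossings. The estimate identifies the first nonzero term of the curvature. We then study the sign of this term by a maximum principle at a corner of the boundary.

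To state the results we need some terminology. A \emph{pair} $(\bar X,D)$ is a compact connected complex orbifold with a simple normal crossing divisor such that $H=K_{\bar X}+D$ is ample. The complement $X=\bar X\setminus D$ has a unique complete K\"ahler metric $\omega$ with $Ric(\omega)=-\omega$. Each component $S$ of $D$ is again a pair, so its interior $S^\circ$ has its own \ke metric. The \emph{harmonic form} of a line bundle $A$ on a pair is the representative of $2\pi c_1(A)$ with constant trace, subject to a growth condition given in Definition \ref{harm}. For a subvariety $Z$ of dimension $k\geq1$ we put
\[
\sigma_Z(A)=k\,\frac{A\cdot H^{k-1}\cdot Z}{H^k\cdot Z}.
\]
Our sign convention is that the hyperbolic disk has negative curvature.

We begin with a formula for the curvature near the boundary.

\begin{theorem}\label{i1}
Let $S$ be a component of $D$, given locally by $z_1=0$. The conormal bundle $N_S^*$ has a harmonic form $\eta_S$. Let $\nu$ be the unit vector in the direction of $\pa/\pa z_1$ and let $v$ be a constant combination of the other coordinate fields. Then, as we approach a point of $S^\circ$,
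\[
R(\nu,\bar\nu,v,\bar v)=-\frac{2\,\eta_S(v,\bar v)+o(1)}{\log|z_1|^{-2}} .
\]
\end{theorem}

Here and below a real $(1,1)$-form is identified with its Hermitian form. This theorem is proved in Section 4. The same estimate controls the connection, and gives the following by-product, also in Section 4.

\begin{theorem}\label{i2}
For every pair, the \ke metric is a good metric on $T_{\bar X}(-\log D)$ in the sense of Mumford.
\end{theorem}

For the moduli space, results on the goodness of the \ke metric were announced in \cite{lsy3}, and we claim no priority for that case. We have not found the general statement in the literature.

Next we give a numerical condition under which a harmonic form cannot be semipositive. It applies even to some globally generated line bundles.

\begin{theorem}\label{i3}
Let $(S,B)$ be a pair of dimension two and let $\eta$ be the harmonic form of a line bundle $A$. Suppose that two distinct components $E$ and $F$ of $B$ meet, and that
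\[
A\cdot E=0,\qquad \sigma_F(A)\neq\sigma_S(A).
\]
Then $\eta$ has a negative eigenvalue at some point.
\end{theorem}

This is proved in Section 5. For a cotangent line bundle on $\bar\M_{0,5}$ or $\bar\M_{1,2}$ the two numbers in question are $1$ and $6/5$. From this we obtain our main result in Section 6.

\begin{theorem}\label{i4}
Let $3g-3+n\geq3$. Outside every compact subset of $\M_{g,n}$ there are points at which the \ke metric has a positive holomorphic bisectional curvature and a positive Riemannian sectional curvature. The supremum of the bisectional curvature on $\M_{g,n}$ is at least a positive constant independent of $g$ and $n$.
\end{theorem}

Since the Ricci curvature is negative, both curvatures change sign. Our argument does not decide the case of $\T_{0,5}\cong\T_{1,2}$, the only Teichm\"uller space of dimension two. It does not determine the sign of the holomorphic sectional curvature, and it says nothing about other complete metrics.

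Section 2 fixes the notation and collects standard facts about pairs. In Section 3 we derive the linear equation and find the limit of its solution. Section 4 applies this to the curvature and the connection. Section 5 treats harmonic forms on surfaces, and Section 6 treats the moduli space. The gradient estimate is proved in the appendix.

\section{The K\"ahler-Einstein metric}

Here we describe the coordinates in which all our estimates are made, and recall the basic properties of the metric. Local computations on an orbifold take place in uniformizing charts.

Let $(\bar X,D)$ be a pair of dimension $m$ and let $D_i$ be the components of $D$. By simple normal crossings we mean that the $D_i$ which meet a suitable chart are distinct coordinate hyperplanes in it. We cover $\bar X$ by finitely many such charts, each relatively compact in a larger one and with its finite group acting unitarily. In a chart we number the components so that $D_j=\{z_j=0\}$ for $1\leq j\leq r$, and we take the chart to be the product of the disks $|z_j|<1/2$, $j\le r$, with a ball. We put
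\[
\zeta_j=-\log z_j,\qquad \ell_j=-\log|z_j|^2,\qquad \theta_j=\arg z_j\qquad (j\leq r),
\]
and $\zeta_j=z_j$, $\ell_j=1$ for $j>r$. The fields $\pa_j=\pa/\pa\zeta_j$ form a frame of $T_{\bar X}(-\log D)$. The fields $V_j=\ell_j\pa_j$ have constant length in the local Poincar\'e metric, and for $j\leq r$
\[
V_j=\ell_j\frac{\pa}{\pa\ell_j}+\frac{\sqrt{-1}}2\,\ell_j\frac{\pa}{\pa\theta_j}.
\]

Let $|\nabla^qf|$ be the sum of the absolute values of all $q$-fold derivatives of $f$ along the $V_j$ and $\bar V_j$. We write $f=\OO(h)$ if $|\nabla^qf|\leq C_qh$ for every $q\geq0$. The ordinary symbol $O(h)$ carries no information on derivatives. For a tensor, $\OO(h)$ refers to its coefficients in the frame $V_j,\bar V_j$. Thus $df=\OO(1)$ means that all derivatives of $f$ of positive order are bounded. Smooth functions and forms on $\bar X$ are $\OO(1)$. A smooth function which vanishes on $D_j$ is $\OO(\ell_j^{-q})$ for every $q$.

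The following theorem is due to R. Kobayashi \cite{ko}, by the method of Cheng and Yau \cite{cy}; see Tian and Yau \cite{ty} for orbifolds. For the moduli space compare \cite{lsy1,lsy2}.

\begin{theorem}\label{exist}
There is a complete K\"ahler metric $\omega$ on $X$ with $Ric(\omega)=-\omega$. In a chart write $\omega=\sqrt{-1}\,g_{j\bar k}\,d\zeta_j\wedge d\bar\zeta_k$ and $\Phi=\log\det(g_{j\bar k})$, so that
\begin{equation}\label{ma}
g_{j\bar k}=\pa_j\pa_{\bar k}\Phi .
\end{equation}
Then $\phi=\Phi+2\sum_j\log\ell_j$ is $\OO(1)$, and the matrix $\hat g_{j\bar k}=\ell_j\ell_kg_{j\bar k}$ is uniformly positive definite.
\end{theorem}

A complex manifold or orbifold has at most one complete K\"ahler metric with $Ric(\omega)=-\omega$, by the Schwarz lemma for volume forms \cite{yau,my}. We write $\tr$ for the trace with respect to $\omega$, and
\[
\Delta f=g^{j\bar k}\pa_j\pa_{\bar k}f,\qquad \langle df,dh\rangle=\re\,(g^{j\bar k}\pa_jf\,\pa_{\bar k}h).
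\]
The volume of $X$ is finite. In the coordinates $(\zeta_j-\zeta_j(x))/\ell_j(x)$ around a point $x$, the operator $\Delta$ is uniformly elliptic and its coefficients are bounded with all derivatives. So the interior Schauder estimates and the Harnack inequality hold with constants independent of $x$.

Choose Hermitian metrics on the bundles $\mathcal O(D_i)$, with canonical sections $s_i$, such that $L_i=-\log|s_i|^2\geq1$. Then $\Theta_i=\ddb L_i$ extends to the curvature form of $\mathcal O(D_i)$, and $L_i-\ell_i$ is smooth in every chart which meets $D_i$. Put $t_i=\log L_i$. The function $W=\sum t_i$ is a nonnegative exhaustion of $X$ with $dW=\OO(1)$.

The next lemma is standard. Its last two parts are the maximum principle of Omori and Yau and the Stokes theorem of Gaffney in our setting.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For $j\leq r$ and $q\geq1$ we have $|\pa f/\pa\theta_j|\leq C_q\ell_j^{-q}\max|\nabla^qf|$, the maximum being taken over the $\theta_j$-circle. If $df=\OO(1)$, then $\pa f/\pa\theta_j=\OO(\ell_j^{-q})$ for every $q$.
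\item Let $Q$ be the sum of $\Delta$ and a bounded real vector field. Suppose that $f$ is bounded above on a closed set $\Omega\subset X$, that $Qf\geq c>0$ on $\Omega$, and that $f\leq0$ on $\pa\Omega$. Then $f\leq0$ on $\Omega$.
\item If $\beta$ is a $(2m-1)$-form on $X$ such that $\beta$ and $d\beta$ are bounded, then $\int_Xd\beta=0$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Each $\theta_j$-derivative of $f$ of positive order has mean zero on the circle, so it is bounded by a constant times the maximum of the next one. The $q$-th one is $\ell_j^{-q}(2\im V_j)^qf$. Since $\pa/\pa\theta_j$ commutes with all $V_k$ and $\bar V_k$, this gives (1). In (2), the function $f-\delta W$ attains its maximum on $\Omega$. For small $\delta>0$ we have $Q(f-\delta W)>0$, so the maximum is on $\pa\Omega$, and $f\leq\delta W$. Let $\delta\to0$. For (3), cut $\beta$ off between the levels $W=k$ and $W=k+1$ and use the finiteness of the volume.
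\qed

It follows from (3) that forms of the type $\alpha+\ddb f$, with $\alpha$ smooth and closed on $\bar X$ and $df=\OO(1)$, have the same intersection numbers as the forms $\alpha$. The form $\omega$ is of this type, with $\alpha\in2\pi c_1(H)$.

\begin{definition}\label{harm}
A harmonic form of a line bundle $A$ on $\bar X$ is a form $\eta=\alpha+\ddb U$ on $X$ such that $\alpha\in2\pi c_1(A)$ is the curvature of a smooth metric on $A$, $U$ is real, $dU=\OO(1)$, and $\tr\eta$ is constant.
\end{definition}

\begin{lemma}\label{unique}
If $dU=\OO(1)$ and $\Delta U$ is constant, then $U$ is constant. A line bundle $A$ has at most one harmonic form, and the trace of this form is $\sigma_{\bar X}(A)$.
\end{lemma}

{\bf Proof.} By Lemma \ref{basic}(3) the integral of $\Delta U$ vanishes, so $\Delta U=0$. Applying the same lemma to $\arctan(U)*dU$ gives $\int|dU|^2/(1+U^2)=0$. This proves the first claim, and the uniqueness follows. The value of the trace comes from integrating $(\tr\eta)\,\omega^m=m\,\eta\wedge\omega^{m-1}$.
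\qed

We also need global versions of the radial fields. A real vector field is called \emph{logarithmic} if in each chart it is a combination of the $\pa_k,\pa_{\bar k}$ whose coefficients are smooth on $\bar X$. Under a change of charts, the field $\pa_j=-z_j\pa/\pa z_j$ attached to $D_j$ changes by a combination of the $\pa_k$ whose coefficients are holomorphic and vanish on $D_j$. We patch the local fields $\pa/\pa\ell_j$ by a partition of unity to a logarithmic field $\xi_j$, and put $T_j=L_j\xi_j$. In a chart which meets $D_j$ we then have
\begin{equation}\label{global}
T_j=\re V_j+\OO(\ell_j^{-1}),\qquad t_j=\log\ell_j+\OO(\ell_j^{-1}).
\end{equation}

Finally, a \emph{stratum} $Z$ is a connected component of $\bigcap_{i\in I}D_i\setminus\bigcup_{i\notin I}D_i$ for some set $I$. By adjunction the closure of $Z$ is a pair whose ample class is the restriction of $H$. We denote the \ke metric of $Z$ by $\omega_Z$ and its Laplacian by $\Delta_Z$.

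\section{The asymptotics of the K\"ahler-Einstein metric}

In this section we work near one component $S=D_1$, uniformly up to its intersections with the others. We write $L,\ell,\Theta$ for $L_1,\ell_1,\Theta_1$, and $f\equiv h$ if $f-h=\OO(L^{-q})$ for every $q$. The starting point is the approximate moment map of the rotation around $S$. As in Matsushima's classical argument for holomorphic vector fields, it is an eigenfunction of the Laplacian.

\begin{lemma}\label{moment}
On the set where $L$ is large there is a real function $\mu=\OO(L^{-1})$ with $\mu\geq cL^{-1}$, $c>0$, such that in every chart
\begin{equation}\label{mu}
\mu\equiv-\pa_1\Phi,\qquad \Delta\mu\equiv\mu,\qquad \bar V_k\mu\equiv-\ell_k\,g_{1\bar k}.
\end{equation}
\end{lemma}

{\bf Proof.} In a chart consider the function $-\pa\Phi/\pa\ell=\OO(\ell^{-1})$. By Lemma \ref{basic}(1) it satisfies the first relation, and then \eqref{ma} gives the third. Differentiating $\log\det(\pa_j\pa_{\bar k}\Phi)=\Phi$ in $\ell$ gives the second.

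Under a change of charts, $\Phi$ changes by a function which is smooth on $\bar X$, and $\pa/\pa\ell$ changes by a logarithmic field whose coefficients vanish on $S$. Since $d\Phi=\OO(1)$, the local functions agree up to $\equiv$. We patch them by a partition of unity on $\bar X$, which preserves \eqref{mu}. Finally $-\pa\mu/\pa\ell\equiv g_{1\bar1}\geq c\ell^{-2}$, and $\mu\to0$ as $\ell\to\infty$. Integration gives the lower bound.
\qed

On the punctured disk we would have $\mu=2/\ell$. We therefore define
\[
\rho=\frac2\mu,\qquad u=\rho-L .
\]
By the lemma, $\rho$ is comparable to $L$ and $d\log\rho=\OO(1)$. The function $u$ satisfies a linear equation.

\begin{lemma}\label{linear}
We have $u=\OO(\log L)$. If $P=\Delta-T_1$, then
\begin{equation}\label{Pu}
Pu=-\tr\Theta+\OO(L^{-1/2}).
\end{equation}
\end{lemma}

{\bf Proof.} Consider the operator
\[
Qf=\Delta f+2\langle d\log\mu,df\rangle=\mu^{-1}\big(\Delta(\mu f)-f\Delta\mu\big).
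\]
By the third relation in \eqref{mu}, its first order part is $\equiv-\rho\,\pa/\pa\ell$. Hence $QL\equiv\tr\Theta-\rho$. By the second relation, $Q\rho\equiv-\rho$. Subtracting, we get
\begin{equation}\label{Qu}
Qu\equiv-\tr\Theta=\OO(1).
\end{equation}
We also have
\[
Q\log\rho=\frac{Q\rho}\rho-|d\log\rho|^2,\qquad
Q\rho^a=a\rho^a\Big(\frac{Q\rho}\rho+(a-1)|d\log\rho|^2\Big).
\]
So we can fix $a>1$ close to $1$ and $L_0$ large such that $Q\log\rho\leq-1/2$, $Q\rho^a\leq0$ and $\log\rho\geq1$ on $\{L\geq L_0\}$. Since $u=O(L)$, Lemma \ref{basic}(2) applies on this set to $\pm u-C\log\rho-\delta\rho^a$, for one large $C$ and every $\delta>0$. Letting $\delta\to0$ gives $|u|\leq C\log\rho$. The Schauder estimates for \eqref{Qu} now give $u=\OO(\log L)$. It follows from \eqref{global} that the vector field $Q-P$ is $\OO(L^{-1}\log L)$, and \eqref{Pu} follows from \eqref{Qu}.
\qed

This already recovers the product structure of \cite{sch,rz}, in the form we need.

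\begin{cor}\label{product}
In every chart, for $j\leq r$ and all $a,b$,
\begin{equation}\label{split}
\hat g_{j\bar b}=2\delta_{jb}+\OO(\ell_j^{-1/2}),\qquad (\re V_j)\,\hat g_{a\bar b}=\OO(\ell_j^{-1/2}).
\end{equation}
If $Z$ is a stratum with index set $I$, then in a chart which meets $Z$
\begin{equation}\label{prod}
\omega=\sum_{i\in I}\frac{2\sqrt{-1}}{\ell_i^2}\,d\zeta_i\wedge d\bar\zeta_i+\omega_Z+\OO\Big(\sum_{i\in I}\ell_i^{-1/2}\Big).
\end{equation}
\end{cor}

{\bf Proof.} We have $2-V_1\phi\equiv\ell\mu=2\ell/(L+u)$, so $V_1\phi=\OO(\ell^{-1/2})$. The same holds for every component of $D$, that is, $V_j\phi=\OO(\ell_j^{-1/2})$ for $j\leq r$. This gives \eqref{split}. Integrating in one variable at a time, we see that $\phi$ has a limit $\phi_Z$ on $Z$, with $\phi-\phi_Z=\OO(\sum_{i\in I}\ell_i^{-1/2})$. Thus \eqref{prod} holds with $\ddb(\phi_Z-2\sum_{j\notin I}\log\ell_j)$ in place of $\omega_Z$.

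The potentials $\Phi$ of two charts differ by a pluriharmonic function which extends across $D$. So these local forms define one K\"ahler form on $Z$. It is complete because $\hat g$ is uniformly positive. It is K\"ahler-Einstein because the equation $\det\hat g=e^\phi$ passes to the limit. By uniqueness it is $\omega_Z$.
\qed

To go further we take limits along sequences which tend to a stratum. Limits of this kind were used for metrics of Poincar\'e type by Lott and Zhang \cite{lz} and by Auvray \cite{au}.

\begin{lemma}\label{limit}
Let $x_k\in X$ converge to a point of a stratum $Z$ with index set $I$. Let $f_k$ be functions on the part in $X$ of a fixed neighborhood of $Z$, with $f_k(x_k)=0$ and
\[
|\nabla^qf_k|\leq C_q\exp\Big(\epsilon_k\sum_{i\in I}|t_i-t_i(x_k)|\Big)\quad(q\geq1),\qquad\epsilon_k\to0 .
\]
After passing to a subsequence, there is a smooth function $\Psi$ on $\R^I\times Z$, with bounded derivatives of every positive order, such that $f_k(p_k)\to\Psi(s,y)$ whenever $p_k\to y\in Z$ and $t_i(p_k)-t_i(x_k)\to s_i$ for $i\in I$. All derivatives converge in the same sense, with $\re V_i$ replaced by $\pa_{s_i}$ and $\im V_i$ by zero for $i\in I$. In particular
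\[
T_if_k\to\pa_{s_i}\Psi,\qquad \Delta f_k\to\Delta_Z\Psi+\frac12\sum_{i\in I}(\pa_{s_i}^2-\pa_{s_i})\Psi .
\]
\end{lemma}

{\bf Proof.} Near a point of $Z$ use the coordinates $s_i=\log\ell_i-t_i(x_k)$ and $\theta_i$ for $i\in I$, together with the remaining $z_j$. On compact sets of these coordinates the derivatives of $f_k$ of positive order are bounded. By Lemma \ref{basic}(1), those which involve $\im V_i$ tend to zero. Since $Z$ is connected and $f_k(x_k)=0$, the $f_k$ are locally bounded. The Arzel\`a-Ascoli theorem and a diagonal argument give smooth local limits which do not depend on the $\theta_i$. By \eqref{global} these limits have the description in the statement, so they agree on overlaps. The last two formulas follow from \eqref{global} and \eqref{prod}.
\qed

The limits are classified by the following Liouville theorem. The first part is proved by the classical argument of Choquet and Deny.

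\begin{lemma}\label{liou}
Let $Z$ be a stratum, possibly a point, and let $P_\infty=\Delta_Z+\sum_{i\in I}(\frac12\pa_{s_i}^2-b_i\pa_{s_i})$ with constants $b_i$. Let $\Psi$ be a function on $\R^I\times Z$ with bounded derivatives of every positive order.
\begin{enumerate}
\item If $\Psi$ is bounded and $P_\infty\Psi=0$, then $\Psi$ is constant.
\item If $P_\infty\Psi$ does not depend on $s$, then $\Psi=\sum c_is_i+U(y)$ with constants $c_i$. If $P_\infty\Psi=0$, then $U$ is constant.
\end{enumerate}
\end{lemma}

{\bf Proof.} For (1), fix $a\in\R^I$ and let $M$ be the supremum of $\Psi_a(s,y)=\Psi(s+a,y)-\Psi(s,y)$. The function $M-\Psi_a$ is a nonnegative solution with infimum zero. Suppose $M>0$. By the Harnack inequality, for each integer $q$ there is a point $(s,y)$ with $\Psi_a(s+ja,y)\geq M/2$ for $0\leq j<q$. Then the oscillation of $\Psi$ is at least $qM/2$, which is impossible for large $q$. So $\Psi_a\leq0$ for every $a$, and $\Psi$ does not depend on $s$. By Lemma \ref{unique} it is constant.

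For (2), apply (1) to each $\pa_{s_i}\Psi$. If $P_\infty\Psi=0$, then $\Delta_ZU$ is constant and Lemma \ref{unique} applies again.
\qed

The function $u$ is unbounded in general. Our key estimate is that its derivatives are bounded.

\begin{lemma}\label{grad}
On the set where $L$ is large we have $du=\OO(1)$.
\end{lemma}

The proof is given in the appendix. We can now find the limit of $u$.

\begin{theorem}\label{ulimit}
Let $m\geq2$. The bundle $N_S^*$ has a harmonic form $\eta_S=-\Theta|_S-\ddb U$. As $x\to y\in S^\circ$ we have, for $a,b\geq2$,
\[
\pa_a\pa_{\bar b}u(x)\to\pa_a\pa_{\bar b}U(y),\qquad (\re V_1)\,\pa_a\pa_{\bar b}u(x)\to0 .
\]
\end{theorem}

{\bf Proof.} Let $x_k\to y$. By Lemma \ref{grad} we may apply Lemma \ref{limit} to $u-u(x_k)$. By \eqref{Pu} and \eqref{prod}, the limit satisfies
\[
\Big(\Delta_{S^\circ}+\frac12\pa_s^2-\frac32\pa_s\Big)\Psi=-\tr_{S^\circ}(\Theta|_S).
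\]
By Lemma \ref{liou}(2), $\Psi=cs+U$ with $dU=\OO(1)$ on $S^\circ$. The equation says that $-\Theta|_S-\ddb U$ has constant trace. Since $\Theta|_S$ is a curvature form of $N_S$, this is the harmonic form of $N_S^*$. By Lemma \ref{unique} it does not depend on the sequence, and the stated limits follow.
\qed

\section{The curvature and the connection near the boundary}

We now translate the estimates for $u$ into Theorems \ref{i1} and \ref{i2}. We keep the notation of Section 3. In a chart write $\rho=\ell+w$, so that $w=u+L-\ell$. Then $dw=\OO(1)$ and $\rho/\ell\to1$ as $\ell\to\infty$. The last relation in \eqref{mu} reads
\begin{equation}\label{row}
\ell_k\,g_{1\bar k}\equiv2\rho^{-2}\,\bar V_k\rho .
\end{equation}
The curvature tensor is
\[
R_{i\bar jk\bar l}=-\pa_k\pa_{\bar l}g_{i\bar j}+g^{p\bar q}\,\pa_kg_{i\bar q}\,\pa_{\bar l}g_{p\bar j}.
\]
The following is Theorem \ref{i1}.

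\begin{theorem}\label{curv}
Write $\eta_S=\sqrt{-1}\,\eta_{a\bar b}\,d\zeta_a\wedge d\bar\zeta_b$. As $x\to y\in S^\circ$ we have, for $a,b\geq2$,
\[
\ell\,\frac{R_{1\bar1a\bar b}}{g_{1\bar1}}\longrightarrow-2\,\eta_{a\bar b}(y).
\]
\end{theorem}

{\bf Proof.} Near $y$ the $\ell_j$ with $j\geq2$ are bounded. Put $\dot w=\ell\,\pa w/\pa\ell$. By \eqref{row},
\[
g_{1\bar1}\equiv2\rho^{-2}(1+\ell^{-1}\dot w),\qquad g_{1\bar q}\equiv2\rho^{-2}\pa_{\bar q}w\quad(q\geq2).
\]
The derivatives of $\rho$ along $S$ are those of $w$, and are bounded. Hence $\ell_q\pa_ag_{1\bar q}=O(\ell^{-2})$ for every $q$. Since $g^{p\bar q}=O(\ell_p\ell_q)$, the quadratic term in $R_{1\bar1a\bar b}$ is $O(\ell^{-4})$. For the other term we have
\[
\pa_a\pa_{\bar b}g_{1\bar1}=2\ell^{-3}\big(\pa_a\pa_{\bar b}\dot w-2\,\pa_a\pa_{\bar b}w\big)+o(\ell^{-3}).
\]
The function $L-\ell$ is smooth and $\ddb(L-\ell)=\Theta$. So Theorem \ref{ulimit} gives $\pa_a\pa_{\bar b}w\to-\eta_{a\bar b}(y)$ and $\pa_a\pa_{\bar b}\dot w\to0$. Therefore $\ell^3R_{1\bar1a\bar b}\to-4\eta_{a\bar b}(y)$, while $\ell^2g_{1\bar1}\to2$.
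\qed

\begin{cor}\label{positive}
If $\eta_S$ has a negative eigenvalue at $y\in S^\circ$, then $\omega$ has a positive bisectional curvature at every point of $X$ close to $y$.
\end{cor}

We turn to the connection. Following Mumford \cite{mu}, the metric on $T_{\bar X}(-\log D)$ is \emph{good} if two conditions hold in each chart. First, $|g_{j\bar k}|$ and $\det(g_{j\bar k})^{-1}$ are bounded by a constant times a power of $\sum\ell_j$. Second, the connection forms $\sum_a\Gamma^p_{aj}d\zeta_a$, where $\Gamma^p_{aj}=g^{p\bar q}\pa_ag_{j\bar q}$, and their differentials are bounded in the Poincar\'e metric.

\begin{theorem}\label{good}
We have $\Gamma^p_{aj}=\OO(\ell_a^{-1})$ for all $a,j,p$. Consequently the \ke metric is good.
\end{theorem}

{\bf Proof.} Theorem \ref{exist} gives the first condition and the bound
\begin{equation}\label{crude}
\Gamma^p_{aj}=\OO\big(\ell_p\,\ell_a^{-1}\ell_j^{-1}\big).
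\end{equation}
This is enough where $\ell_p$ is bounded. So, after renumbering, we only have to estimate $\Gamma^1_{aj}$ where $\ell=\ell_1$ is large. Put $\beta_j=\frac12\rho^2g_{j\bar1}$. By \eqref{row} and $dw=\OO(1)$ we have $\beta_j=\delta_{j1}+\OO(\ell_j^{-1})$. The identity $\sum_p\Gamma^p_{aj}g_{p\bar1}=\pa_ag_{j\bar1}$ becomes
\[
\sum_p\Gamma^p_{aj}\beta_p=\pa_a\beta_j-2\beta_j\,\pa_a\log\rho .
\]
The right side is $\OO(\ell_a^{-1})$. By \eqref{crude} the left side is $\Gamma^1_{aj}+\OO(\ell_a^{-1})$. This proves the estimate. It says that the connection forms are $\OO(1)$, and then so are their differentials.
\qed

\section{Harmonic forms on surfaces}

In this section we prove Theorem \ref{i3}. The idea is the following. Far out along $F$, the normal component of $\eta$ tends to $\sigma_S(A)-\sigma_F(A)$. If $\eta$ were semipositive, the Laplace equation would carry a fixed part of this value to the middle of the corner $E\cap F$. There the same direction is tangent to $E$, and we would get more mass along $E$ than $A\cdot E=0$ allows.

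\begin{theorem}\label{surface}
Let $(S,B)$ be a pair of dimension two and let $\eta$ be the harmonic form of $A$. Let $E$ and $F$ be distinct components of $B$ which meet. If $A\cdot E=0$ and $\eta\geq0$, then $\sigma_F(A)=\sigma_S(A)$.
\end{theorem}

{\bf Proof.} Put $\kappa=\sigma_S(A)-\sigma_F(A)$. Take a chart at a point of $E\cap F$ in which $E=\{z_1=0\}$ and $F=\{z_2=0\}$. We choose the metrics on $\mathcal O(E)$ and $\mathcal O(F)$ so that $L_j=\ell_j$ in this chart. Let $G(t_1,t_2)\geq0$ be the average of $\frac12\ell_2^2\,\eta_{2\bar2}$ over $\theta_1$ and $\theta_2$.

{\bf Step 1.} We show that for each fixed large $t_1$,
\begin{equation}\label{edge}
\lim_{t_2\to\infty}G(t_1,t_2)=\kappa .
\end{equation}
Write $\eta=\alpha+\ddb U$ as in Definition \ref{harm}, so that $\Delta U=\sigma_S(A)-\tr\alpha$. Let $x_k$ converge to a point of $F^\circ$. By Lemmas \ref{limit} and \ref{liou}, a subsequence of $U-U(x_k)$ converges to a function $cs+U'(y)$ on $\R\times F^\circ$, and
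\[
\Delta_{F^\circ}U'-\frac c2=\sigma_S(A)-\tr_{F^\circ}(\alpha|_F).
\]
Averaging over $F^\circ$ gives $-c/2=\kappa$. Now
\begin{equation}\label{radial}
\ell_j^2\,\pa_j\pa_{\bar j}=\pa_{t_j}^2-\pa_{t_j}+(\im V_j)^2 ,
\end{equation}
and $\ell_2^2\alpha_{2\bar2}\to0$. Hence $\frac12\ell_2^2\eta_{2\bar2}(x_k)\to-c/2=\kappa$. The limit is the same for every sequence, and the circle in $F^\circ$ on which $t_1$ has the given value is compact. This proves \eqref{edge}. In particular $\kappa\geq0$. We assume $\kappa>0$ and derive a contradiction.

{\bf Step 2.} We find the equation satisfied by $G$. Put
\[
P_0=\frac12\sum_{j=1}^2(\pa_{t_j}^2-\pa_{t_j}),\qquad \gamma=e^{-t_1/2}+e^{-t_2/2}.
\]
In the chart $\eta=\ddb U_0$ with $dU_0=\OO(1)$. Let $U_1$ be the average of $U_0$ over the two angles. By \eqref{radial}, $G=\frac12(\pa_{t_2}^2-\pa_{t_2})U_1$, so $G$ is bounded with all its derivatives. By \eqref{split} and \eqref{radial}, the average of the equation $\Delta U_0=\sigma_S(A)$ is $P_0U_1=\sigma_S(A)+\OO(\gamma)$. Differentiating this, we obtain
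\begin{equation}\label{PG}
|P_0G|\leq C\gamma .
\end{equation}

{\bf Step 3.} We show that
\begin{equation}\label{diag}
\liminf_{t\to\infty}G(t,t)>0 .
\end{equation}
Since $P_0\gamma=\frac38\gamma$, there is a constant $C_1$ such that the bounded function
\[
\Sigma(t_1,t_2)=G(t_1,t_2)+G(t_2,t_1)-C_1\gamma
\]
satisfies $P_0\Sigma\leq0$. Fix $\tau$ so large that $C_1\gamma\leq\kappa/4$ on the quadrant $\Omega=\{t_1,t_2\geq\tau\}$. By \eqref{edge} and $G\geq0$, we have $\Sigma\geq\kappa/2$ on $\pa\Omega$ outside a compact set. To deal with this compact set we use
\[
h(t_1,t_2)=e^{(t_1+t_2)/2}\,K_0\Big(\sqrt{(t_1^2+t_2^2)/2}\Big),
\]
where $K_0$ is the modified Bessel function. The second factor is an eigenfunction of the Euclidean Laplacian with eigenvalue $1/2$, so $P_0h=0$. Also $h>0$, and $h(t,t)=e^tK_0(t)\to0$ as $t\to\infty$.

Choose $C_2$ so that $\Sigma+C_2h\geq\kappa/2$ on all of $\pa\Omega$. For $\delta>0$ the function $\Sigma+C_2h+\delta(t_1+t_2)$ tends to infinity in $\Omega$ and is a strict supersolution. So its minimum is on $\pa\Omega$. Letting $\delta\to0$ we get $\Sigma+C_2h\geq\kappa/2$ on $\Omega$. On the diagonal this gives \eqref{diag}.

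By \eqref{PG}, along some sequence $t\to\infty$ the functions $G(t+s_1,t+s_2)$ converge locally smoothly to a bounded solution of $P_0\Psi=0$ on $\R^2$. By Lemma \ref{liou}(1) and \eqref{diag}, the limit is a constant $c_0>0$.

{\bf Step 4.} We use $A\cdot E=0$. Let $\chi\geq0$ be a smooth function with support in $[0,1]$ and integral one. For large $t$ define $f$ by
\[
f''(L)=L^{-1}\chi(\log L-t),\qquad f(L)=0\ \text{ for } L\leq e^t.
\]
Then $0\leq f'\leq1$, and $f(L_1)-L_1$ is constant near $E$, hence smooth on $S$. So
\[
\Theta_1+\ddb\big(f(L_1)-L_1\big)=f''(L_1)\sqrt{-1}\,\pa L_1\wedge\bar\pa L_1+f'(L_1)\,\Theta_1
\]
is a smooth form in the class $2\pi c_1(\mathcal O(E))$. By Lemma \ref{basic}(3) its product with $\eta$ has integral $4\pi^2A\cdot E=0$. The forms $\eta$ and $\Theta_1$ are bounded, and the set $\{L_1\geq e^t\}$ has volume $O(e^{-t})$. Therefore
\[
\int f''(L_1)\,\eta\wedge\sqrt{-1}\,\pa L_1\wedge\bar\pa L_1=-\int f'(L_1)\,\eta\wedge\Theta_1\leq Ce^{-t}.
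\]
The integrand on the left is nonnegative, so the same bound holds for the integral over our chart. There $\pa L_1=d\zeta_1$, $f''d\ell_1=\chi(t_1-t)\,dt_1$ and $\ell_2^{-2}d\ell_2=e^{-t_2}dt_2$. With $s_j=t_j-t$ we obtain
\[
\int_{\tau-t}^\infty\int_0^1\chi(s_1)\,G(t+s_1,t+s_2)\,e^{-s_2}\,ds_1\,ds_2\leq C,
\]
where $C$ does not depend on $t$. Let $t\to\infty$ along the sequence of Step 3. Fatou's lemma gives $c_0\int_\R e^{-s}ds\leq C$, which is absurd. Hence $\kappa=0$.
\qed

\section{Positive curvature on the moduli space}

It remains to apply these results to the moduli space. We first replace the Deligne-Mumford compactification by a pair, and then compute the numbers in Theorem \ref{surface}.

We use the following standard facts, for which see \cite{acg}. Let $\delta$ be the boundary divisor of the orbifold $\bar\M_{g,n}$. Then
\begin{equation}\label{logcan}
K+\delta=13\lambda+\sum_i\psi_i-\delta=\kappa_1+\lambda ,
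\end{equation}
where $\kappa_1$ is ample and the Hodge class $\lambda$ is nef. The conormal bundle of a branch of $\delta$ is the product of the two cotangent lines at the node.

The components of $\delta$ may cross themselves. By Bestvina, Bromberg and Fujiwara \cite[Section 5]{bbf}, the mapping class group has a subgroup $\Gamma$ of finite index, no element of which sends an essential simple closed curve to a different curve disjoint from it. We take $\Gamma$ normal and fixing the punctures, and we choose $k$ such that $\Gamma$ contains the $k$-th power of every Dehn twist. Let $X=\T_{g,n}/\Gamma$.

Near a stable curve with plumbing parameters $q_1,\dots,q_r$, the covering $X\to\M_{g,n}$ becomes trivial after the substitution $q_j=z_j^k$. The resulting charts compactify $X$ to an orbifold $\bar X$ with a finite map $\pi:\bar X\to\bar\M_{g,n}$. The components of its boundary $D$ correspond to the $\Gamma$-orbits of curves. The branches through one point correspond to disjoint curves, so they lie on distinct components. Since $dq_j/q_j=k\,dz_j/z_j$, we have $K_{\bar X}+D=\pi^*(K+\delta)$, which is ample. Thus $(\bar X,D)$ is a pair. By uniqueness, its \ke metric lifts to that of $\T_{g,n}$.

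\begin{lemma}\label{numbers}
Let $S_0$ be $\bar\M_{0,5}$ or $\bar\M_{1,2}$, let $H=K+\delta$, and let $\psi$ be the cotangent line at one marked point $p$. There are boundary curves $E_0$ and $F_0$ which meet, such that
\[
\psi\cdot E_0=0,\qquad\sigma_{F_0}(\psi)=1,\qquad\sigma_{S_0}(\psi)=\frac65 .
\]
\end{lemma}

{\bf Proof.} Let $E_0$ be a boundary curve on which $p$ and one other marked point lie on a rational tail. This tail has no moduli, so $\psi\cdot E_0=0$.

The surface $\bar\M_{0,5}$ is the plane blown up at four points, $\psi$ is the pullback of a line, and $\delta=-2K$. So $H=-K$, $H^2=5$ and $\psi\cdot H=3$. Let $F_0$ be the curve on which two of the remaining three points lie on a tail.

On $\bar\M_{1,2}$ let $F_0$ be the curve of irreducible nodal curves and their limits. We have $F_0=12\lambda$ and $\psi_1=\psi_2=\lambda+E_0$. So \eqref{logcan} gives $H=2\lambda+\psi$. Since $\lambda^2=0$ and $\psi^2=\psi\cdot\lambda=1/24$, we get $H^2=5/24$ and $\psi\cdot H=3/24$.

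In both cases $\sigma_{S_0}(\psi)=6/5$ and $F_0$ meets $E_0$. The curve $F_0$ is the image of $\bar\M_{0,4}$ under a gluing map, and the pullbacks of $\psi$ and $H$ to $\bar\M_{0,4}$ both have degree one. So $\sigma_{F_0}(\psi)=1$.
\qed

We are now ready for Theorem \ref{i4}.

\begin{theorem}
There is a constant $c>0$ with the following property. If $3g-3+n\geq3$, then the supremum of the bisectional curvature of the \ke metric of $\M_{g,n}$ is at least $c$. Positive bisectional and sectional curvatures occur outside every compact subset of $\M_{g,n}$.
\end{theorem}

{\bf Proof.} First let $(g,n)$ be $(0,6)$ or $(1,3)$. Consider the divisor $S_0\subset\bar\M_{g,n}$ on which the last two marked points lie on a rational tail. It is isomorphic to $\bar\M_{g,n-1}$, and its conormal bundle is the cotangent line $\psi$ at the point where the tail is attached. Let $S$ be a component of $\pi^{-1}(S_0)$ and let $A=N_S^*$. Then $A^{\otimes k}=\pi^*\psi$.

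Choose a point of $S$ over $E_0\cap F_0$, and let $E$ and $F$ be the boundary curves of $S$ through it which lie over $E_0$ and $F_0$. The numbers $\sigma$ do not change under pullback by finite surjective maps. So Lemma \ref{numbers} gives
\[
A\cdot E=0,\qquad\sigma_F(A)=\frac1k,\qquad\sigma_S(A)=\frac6{5k}.
\]
By Theorem \ref{surface}, $\eta_S$ has a negative eigenvalue at some $y\in S^\circ$. By Corollary \ref{positive}, there is a positive bisectional curvature at all points of $X$ near $y$. This settles these two cases. Let $c>0$ be the smaller of the two suprema. The remaining case of dimension three is $(2,0)$. It follows from the biholomorphism $\T_{2,0}\cong\T_{0,6}$, which covers a finite map $\M_{0,6}\to\M_{2,0}$ of coarse moduli spaces.

For $3g-3+n\geq4$ we use induction on the dimension. If $g\geq1$ we pinch a nonseparating curve, and if $g=0$ we pinch a curve around two punctures. This gives a stratum $Z$ of $\bar X$ whose orbifold universal cover is $\T_{g-1,n+2}$ or $\T_{0,n-1}$. By uniqueness, $\omega_Z$ lifts to the \ke metric of this Teichm\"uller space. By \eqref{prod}, every bisectional curvature of $\omega_Z$ is a limit of bisectional curvatures of $\omega$ at points which tend to $Z$. So the assertions on the bisectional curvature pass from $Z$ to $X$, with the same $c$.

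Finally, for real vectors $v,w$ the Bianchi identity gives
\[
R(v,Jv,Jw,w)=R(v,w,w,v)+R(v,Jw,Jw,v).
\]
So wherever a bisectional curvature is positive, some sectional curvature is positive.
\qed

\section{Appendix: the proof of Lemma \ref{grad}}

We use the notation of Section 3 and the results proved there before Lemma \ref{grad}. Fix $\tau_0$ such that $u$ is defined on $\{t_1\geq\tau_0\}$. For $0<\epsilon\leq1/20$ put
\[
M_\epsilon=1+\sup_{t_1\geq\tau_0}e^{-\epsilon t_1}|du| .
\]
This is finite because $u=\OO(t_1)$. Apply the Schauder estimates for \eqref{Pu} to $u-u(x)$ on a ball of fixed size around $x$. We obtain, for $q\geq1$ and $t_1\geq\tau_0+1$,
\begin{equation}\label{higher}
|\nabla^qu|\leq C_qM_\epsilon e^{\epsilon t_1},
\end{equation}
with $C_q$ independent of $\epsilon$. So it is enough to show that $M_\epsilon$ stays bounded as $\epsilon\to0$. Suppose instead that $\epsilon_k\to0$ and $M_k=M_{\epsilon_k}\to\infty$. We show that every component of $du$ is then $o(M_ke^{\epsilon_kt_1})$ along a maximizing sequence.

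{\bf Step 1.} For every logarithmic vector field $\xi$,
\begin{equation}\label{tang}
M_k^{-1}\sup_{t_1\geq\tau_0}e^{-\epsilon_kt_1}|\xi u|\to0 .
\end{equation}
Since $\bar X$ is compact, it suffices to check this along a subsequence of any sequence $x_k$ which converges to a point $x\in\bar X$. If $x\notin D_1$, then $|du(x_k)|$ is bounded and there is nothing to prove. Otherwise $x$ lies in a stratum $Z$ whose index set $I$ contains $1$. By \eqref{higher}, Lemma \ref{limit} applies to
\[
f_k=\frac{u-u(x_k)}{M_k\,e^{\epsilon_kt_1(x_k)}} .
\]
As $Pu$ is bounded and $M_k\to\infty$, the limit satisfies
\[
\Delta_Z\Psi+\frac12\sum_{i\in I}(\pa_{s_i}^2-\pa_{s_i})\Psi-\pa_{s_1}\Psi=0 .
\]
By Lemma \ref{liou}(2), $\Psi$ is constant along $Z$. Hence $\pa_af_k(x_k)\to0$ for $a\notin I$. For $a\in I$ the same holds because $\pa_a=\ell_a^{-1}V_a$ and $\ell_a(x_k)\to\infty$. So $\xi f_k(x_k)\to0$.

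{\bf Step 2.} We estimate the radial derivatives $T_ju$, where $j=1$ is allowed. Let $\Omega_\tau=\{t_1\geq\tau,\ t_j\geq\tau\}$ and $\gamma=e^{-t_1/2}+e^{-t_j/2}$. We claim that for large $\tau$,
\begin{equation}\label{comm}
|P(T_ju)|\leq C_0M_\epsilon\,e^{\epsilon t_1}\gamma\qquad\text{on }\Omega_\tau,
\end{equation}
with $C_0$ independent of $\tau$ and $\epsilon$.

Write $P(T_ju)=T_j(Pu)+[P,T_j]u$. The first term is $O(\gamma)$ by \eqref{Pu} and \eqref{split}, since $\Theta$ is smooth on $\bar X$. In the second term we may replace $T_1$ and $T_j$ by $\re V_1$ and $\re V_j$. By \eqref{global} and \eqref{higher}, the error is of the size allowed in \eqref{comm}. These two fields commute. We have $\Delta=\hat g^{a\bar b}\ell_a\ell_b\pa_a\pa_{\bar b}$, and $\re V_j$ commutes with the real and imaginary parts of all the $V_a$, except that $[\re V_j,\im V_j]=\im V_j$. So every term of $[\Delta,\re V_j]u$ contains either a factor $(\re V_j)\hat g^{a\bar b}$ or a derivative of $u$ along $\im V_j$. The terms of the first kind are controlled by \eqref{split} and \eqref{higher}. Those of the second kind are controlled by Lemma \ref{basic}(1) and \eqref{higher}. This proves \eqref{comm}.

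By \eqref{global} and \eqref{split}, for $a,b\in\{1,j\}$ we have on $\Omega_\tau$
\[
\Delta t_a=-\tfrac12+O(\gamma),\qquad\langle dt_a,dt_b\rangle=\tfrac12\delta_{ab}+O(\gamma),\qquad T_1t_a=\delta_{1a}+O(\gamma).
\]
It follows that, for $\tau$ large independently of $\epsilon$,
\[
Pe^{\epsilon t_1}\leq-\epsilon e^{\epsilon t_1},\qquad P(e^{\epsilon t_1}\gamma)\geq\tfrac14e^{\epsilon t_1}\gamma .
\]
Let $b_\epsilon$ be the supremum of $e^{-\epsilon t_1}|T_ju|$ on $\pa\Omega_\tau$, and put
\[
h=e^{\epsilon t_1}\big(b_\epsilon+9C_0M_\epsilon e^{-\tau/2}-4C_0M_\epsilon\gamma\big).
\]
Since $\gamma\leq2e^{-\tau/2}$ and $T_ju=O(t_1)$, the functions $\pm T_ju-h$ are bounded above on $\Omega_\tau$ and nonpositive on its boundary. By \eqref{comm}, $P(\pm T_ju-h)$ is bounded below by a positive constant. Lemma \ref{basic}(2) gives
\[
\sup_{\Omega_\tau}e^{-\epsilon t_1}|T_ju|\leq b_\epsilon+9C_0M_\epsilon e^{-\tau/2}.
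\]
On $\{t_1=\tau\}$ we have $|T_ju|\leq C\tau$. On $\{t_j=\tau\}$ we have $T_j=e^\tau\xi_j$, and \eqref{tang} applies. So $b_{\epsilon_k}/M_k\to0$ for fixed $\tau$, and
\begin{equation}\label{rad}
\limsup_{k\to\infty}\ M_k^{-1}\sup_{\Omega_\tau}e^{-\epsilon_kt_1}|T_ju|\leq9C_0e^{-\tau/2}.
\end{equation}

{\bf Step 3.} Choose points $x_k$ at which $e^{-\epsilon_kt_1}|du|\geq M_k/2$. We may assume that they converge to $x\in\bar X$. Then $x\in D_1$, because $M_k\to\infty$. Let $I$ be the index set of the stratum of $x$ and define $f_k$ as in Step 1, so that $|df_k(x_k)|\geq1/2$.

For $a\notin I$ we have $V_af_k(x_k)\to0$ by Step 1. For $j\in I$ we have $(\im V_j)f_k(x_k)\to0$ by Lemma \ref{basic}(1) and \eqref{higher}. Moreover, for $j\in I$ and every $\tau$, the points $x_k$ eventually lie in $\Omega_\tau$. So \eqref{rad} and \eqref{global} give $(\re V_j)f_k(x_k)\to0$. Thus $df_k(x_k)\to0$, a contradiction.
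\qed

\begin{thebibliography}{99}

\bibitem{acg} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of Algebraic Curves, Volume II}, Springer, 2011.

\bibitem{au} H. Auvray, Asymptotic properties of extremal K\"ahler metrics of Poincar\'e type, \emph{Proc. London Math. Soc.} 115 (2017).

\bibitem{bbf} M. Bestvina, K. Bromberg and K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \emph{Publ. Math. IH\'ES} 122 (2015).

\bibitem{bf} J. Brock and B. Farb, Curvature and rank of Teichm\"uller space, \emph{Amer. J. Math.} 128 (2006).

\bibitem{cy} S.-Y. Cheng and S.-T. Yau, On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation, \emph{Comm. Pure Appl. Math.} 33 (1980).

\bibitem{fa} B. Farb, Some problems on mapping class groups and moduli space, arXiv:math/0606432.

\bibitem{gh} H. Guenancia and U. Hamenst\"adt, K\"ahler-Einstein metrics of negative curvature, arXiv:2503.02838.

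\bibitem{js} X. Jiang and Y. Shi, Asymptotic expansions of complete K\"ahler-Einstein metrics with finite volume on quasi-projective manifolds, arXiv:1809.06504.

\bibitem{ko} R. Kobayashi, K\"ahler-Einstein metric on an open algebraic manifold, \emph{Osaka J. Math.} 21 (1984).

\bibitem{lsy1} K. Liu, X. Sun and S.-T. Yau, Canonical metrics on the moduli space of Riemann surfaces I, \emph{J. Differential Geom.} 68 (2004).

\bibitem{lsy2} K. Liu, X. Sun and S.-T. Yau, Canonical metrics on the moduli space of Riemann surfaces II, \emph{J. Differential Geom.} 69 (2005).

\bibitem{lsy3} K. Liu, X. Sun and S.-T. Yau, New results on the geometry of the moduli space of Riemann surfaces, \emph{Sci. China Ser. A} 51 (2008).

\bibitem{lz} J. Lott and Z. Zhang, Ricci flow on quasi-projective manifolds, \emph{Duke Math. J.} 156 (2011).

\bibitem{my} N. Mok and S.-T. Yau, Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions, \emph{Proc. Sympos. Pure Math.} 39 (1983).

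\bibitem{mu} D. Mumford, Hirzebruch's proportionality theorem in the non-compact case, \emph{Invent. Math.} 42 (1977).

\bibitem{rz} F. Rochon and Z. Zhang, Asymptotics of complete K\"ahler metrics of finite volume on quasiprojective manifolds, \emph{Adv. Math.} 231 (2012).

\bibitem{sch} G. Schumacher, Asymptotics of K\"ahler-Einstein metrics on quasi-projective manifolds and an extension theorem on holomorphic maps, \emph{Math. Ann.} 311 (1998).

\bibitem{ty} G. Tian and S.-T. Yau, Existence of K\"ahler-Einstein metrics on complete K\"ahler manifolds and their applications to algebraic geometry, in \emph{Mathematical Aspects of String Theory}, World Scientific, 1987.

\bibitem{tr} A. Tromba, On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric, \emph{Manuscripta Math.} 56 (1986).

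\bibitem{wol} S. Wolpert, Chern forms and the Riemann tensor for the moduli space of curves, \emph{Invent. Math.} 85 (1986).

\bibitem{wu} Y. Wu, Parabolic isometries of visible CAT(0) spaces and metrics on moduli space, arXiv:1302.1618.

\bibitem{yau} S.-T. Yau, A general Schwarz lemma for K\"ahler manifolds, \emph{Amer. J. Math.} 100 (1978).

\end{thebibliography}
\end{document}
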